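\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,tikz}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cf}{\mathcal{C}}
\newcommand{\Hf}{\mathcal{H}}
\newcommand{\Qf}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title{Pizza and dual cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a Coxeter arrangement in $n$-dimensional Euclidean space, not of
type~$A_1^n$, whose Coxeter group $W$ contains $-\id$. Suppose that a
$W$-stable set $K$ contains the convex hull of the orbit of a point~$a$.
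The abstract pizza theorem of Ehrenborg, Morel and Readdy says that the
slices into which the arrangement cuts $K+a$ have alternating sum zero in a
dissection group that remembers lower-dimensional pieces.
We give a short proof that treats all types at once. We replace each chamber by its
dual cone, which changes the sum by at most a sign. Flipping the edges of the dual
cones then turns the sum into a signed sum of simplices, and these cancel in pairs by
translation. The proof needs no $2$-structures, no planar dissection and no
Bolyai--Gerwien theorem.
\end{abstract}

\maketitle

\section{Introduction}

Cut a round pizza along $2k$ lines that meet at equal angles in some point of the
pizza, where $k\geq 2$. Two people who take alternate slices receive the same
area. This theorem is due to Goldberg~\cite{Gol}. Carter and Wagon~\cite{CW}
found a proof by dissection for $k=2$, and Frederickson~\cite{Fred} found one for
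all~$k$.

In higher dimensions the lines are replaced by a Coxeter arrangement $\Hf$ in an
$n$-dimensional Euclidean space $V$. Its chambers $T$ receive signs $(-1)^T$, with
opposite signs on the two sides of each wall. Brailov~\cite{Brailov} treated a ball
cut by the arrangement of type $B_n$. Ehrenborg, Morel and Readdy~\cite{EMR-sharing}
proved the volume version of the following theorem analytically. They then lifted
it to the dissection group $K(V)$ of a family $\Cf(V)$ of subsets of~$V$;
see~\cite[Theorems~1.2 and~3.5]{EMR-pizza} and Definition~\ref{def_group} below.

\begin{theorem}[Ehrenborg--Morel--Readdy; see Theorem~\ref{thm_pizza}]
Suppose that the Coxeter group $W$ of $\Hf$ contains $-\id$ and that the type of
$\Hf$ is not $A_1^n$. If $K\in\Cf(V)$ is $W$-stable and contains the convex hull of
the orbit $Wa$ of a point $a$, then in $K(V)$ we have
\[
\sum_T(-1)^T[\overline T\cap(K+a)]=\sum_T(-1)^T[T\cap(K+a)]=0 .
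\]
\label{thm_intro}
\end{theorem}

The proof in~\cite{EMR-pizza}, which is the only earlier one that we know, has
four ingredients. The first is an expansion of the sum over Herb's $2$-structures,
taken from~\cite{EMR-constants} together with their classification. The second is
a version of Frederickson's dissection that accounts for all edges and vertices.
The third is a Bolyai--Gerwien theorem for parallelotopes with their boundaries,
and the fourth is a degree argument showing that a signed sum of volumes is zero.

The proof given here uses none of these. It assumes only the basic facts
on finite reflection groups. Let $D$ be the cone spanned by the simple roots, that
is, the dual cone of the base chamber. An induction on the dimension shows that
\begin{equation}
\sum_T(-1)^T\one_T=\pm\sum_{w\in W}\det(w)\one_{wD}
\label{eq_intro}
\end{equation}
when $-\id\in W$. So we may cut the pizza with the overlapping cones $wD$ instead of
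the chambers. After applying symmetries of the pizza, we are cutting $K$ with the
parallel cones $D-wa$. Since the edges of $D$ point along roots, reversing some of
them changes the alternating sum of these cones only by a sign. We can therefore
make all edges point to the positive side of a vector $\rho$. Letting $\rho$ vary
shows that the sum is supported in the convex hull of $Wa$, so that $K$ drops out.
Choosing $\rho$ on the mirror of a nonsimple reflection shows that the terms cancel
in pairs. Such a reflection exists exactly when the type is not~$A_1^n$.

The tools have a history. Reversing the edges of a cone is the device of
Varchenko~\cite{Var} and Lawrence~\cite{Law}, and our sum of parallel cones is
modeled on Kostant's multiplicity formula; compare~\cite{GLS}. Alternating sums
of cone valuations over Weyl chambers, and their study by wall-crossing and
induction, appear in the work of Goresky, Kottwitz and MacPherson~\cite{GKM}.
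We do not claim identity~\eqref{eq_intro} as new: it can also be extracted
from~\cite[Theorem~3.2.1]{EMR-constants} and a computation in rank two.
Our contribution is a short direct proof of it at every point of $V$, and the
deduction of the pizza theorem from it.

The paper is organized as follows. Section~\ref{section_review} recalls Coxeter
arrangements and the dissection group. In Section~\ref{section_proof} we state the
abstract pizza theorem in full, including type $A_1^n$, and deduce it
from~\eqref{eq_intro}. That identity is proved in Section~\ref{section_duality}.
We do not address the two questions raised in the introduction
of~\cite{EMR-pizza}, which concern balls and groups that do not contain~$-\id$.

\section{Review of Coxeter arrangements and of the dissection group}
\label{section_review}

Let $V$ be a real vector space of dimension $n\geq1$ with inner product
$(\cdot,\cdot)$. We write $\one_X$ for the indicator function of a set $X$. For a
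statement $p$, we let $\chi(p)$ be $1$ if $p$ is true and $0$ otherwise.

A \emph{Coxeter arrangement} is a finite set $\Hf$ of linear hyperplanes, called
\emph{mirrors}, that is preserved by the orthogonal reflection in each of them.
These reflections generate the finite group~$W$. We call the unit normals of the
mirrors \emph{roots}, and we always assume that they span $V$. This is automatic if
$-\id\in W$, because $W$ fixes every vector orthogonal to all the roots.
The \emph{chambers} are the components of the complement of the mirrors. We fix a
base chamber $T_0$ and set $(-1)^T=(-1)^k$ if $k$ mirrors separate $T$ from $T_0$.
We use the following facts; see~\cite[Chapter~1]{Hum}.
\begin{itemize}
\item[(a)] The group $W$ permutes the chambers simply transitively, and
$(-1)^{wT_0}=\det(w)$. Every $W$-orbit in $V$ meets $\overline{T_0}$ in exactly one
point.
\item[(b)] The inward unit normals $\alpha_1,\ldots,\alpha_n$ of the walls of $T_0$,
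called \emph{simple roots}, form a basis of~$V$. The corresponding reflections
$s_1,\ldots,s_n$ generate $W$.
\item[(c)] For $J\subseteq\{1,\ldots,n\}$, the group $W_J$ generated by the $s_j$ with
$j\in J$ acts on the span $V_J$ of the $\alpha_j$ with $j\in J$ as a reflection group
having these vectors as simple roots. It fixes $V_J^\perp$ pointwise.
\end{itemize}
The arrangement has \emph{type $A_1^n$} if the simple roots are pairwise orthogonal.

Coordinates always refer to the basis of simple roots, so that $x=\sum_i x_i\alpha_i$.
Note that \emph{the reflection $s_i$ changes only the $i$th coordinate}. Put
\[D=\{x\in V: x_i\geq0\text{ for all }i\}.\]
The \emph{dual} of a cone $C$ is $\{y:(x,y)\geq0\text{ for all }x\in C\}$. The cones
$D$ and $\overline{T_0}$ are spanned by dual bases, so each is the dual of the other.
Define
\[
\sigma(x)=\sum_{w\in W}\det(w)\one_{\overline{T_0}}(wx)
\qquad\text{and}\qquad
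\psi(x)=\sum_{w\in W}\det(w)\one_D(wx).
\]
Both functions satisfy $f(wx)=\det(w)f(x)$, and hence both vanish on every mirror.
In particular,
\begin{equation}
\sigma=\sum_T(-1)^T\one_{\overline T}=\sum_T(-1)^T\one_T .
\label{eq_sigma}
\end{equation}

\begin{definition}[{\cite[Definition~3.1]{EMR-pizza}}]
Fix a nonempty family $\Cf(V)$ of subsets of $V$ that is closed under finite
intersections, affine isometries, and intersection with closed affine half-spaces.
The \emph{dissection group} $K(V)$ is the abelian group with one generator $[C]$ for
each $C\in\Cf(V)$ and the following relations: $[\varnothing]=0$; isometric sets have
the same class; and $[C]+[C']=[C\cup C']+[C\cap C']$ whenever $C$, $C'$ and
$C\cup C'$ lie in $\Cf(V)$.
\label{def_group}
\end{definition}

The definition in~\cite{EMR-pizza} also has a condition on Cartesian products,
which we will not need.

A \emph{polyhedron} is an intersection of finitely many closed affine half-spaces,
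and a \emph{polytope} is a bounded polyhedron. A \emph{polyhedral function} is an
integer linear combination of indicator functions of polyhedra. These functions
form a ring, which contains the indicator functions of open half-spaces.
The next two lemmas let us compute with functions instead of sets. The first is
classical~\cite{Volland,Groemer}, and we include its proof for completeness.

\begin{lemma}
Let $\Qf$ be a family of polyhedra closed under intersection with closed half-spaces.
Let $\nu$ be a map from $\Qf$ to an abelian group such that $\nu(\varnothing)=0$ and
\begin{equation}
\nu(Q)=\nu(Q\cap H^+)+\nu(Q\cap H^-)-\nu(Q\cap H)
\label{eq_cut}
\end{equation}
for all $Q\in\Qf$ and all affine hyperplanes $H$, where $H^\pm$ are the closed sides
of $H$. Then $\one_Q\longmapsto\nu(Q)$ extends to an additive map on the group
generated by the functions $\one_Q$ for $Q\in\Qf$.
\label{lemma_extension}
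\end{lemma}

\begin{proof}
We must show that $\sum_k m_k\one_{Q_k}=0$ implies $\sum_k m_k\nu(Q_k)=0$.
Consider the finite arrangement of the hyperplanes used to define the $Q_k$. The map
$Q\longmapsto\one_Q$ also satisfies~\eqref{eq_cut}. Cutting by each hyperplane in turn and
collecting terms, we may thus assume that the $Q_k$ are distinct nonempty closed
faces of this arrangement. If some $m_k$ is nonzero, choose such a $k$ with
$\dim Q_k$ maximal. At a relative interior point of $Q_k$ the first sum
equals $m_k$, a contradiction. So all the $m_k$ are zero.
\end{proof}

For $L\in\Cf(V)$ the lemma gives an additive map $e_L$ from polyhedral functions
to $K(V)$ such that $e_L(\one_Q)=[Q\cap L]$ for every polyhedron $Q$. The class of an
open slice is $[T\cap L]=e_L(\one_T)$. This value is forced by inclusion-exclusion,
so it agrees with the one in~\cite[Remark~3.3]{EMR-pizza}.
By~\eqref{eq_sigma}, the \emph{pizza quantity} of $L$ has the three expressions
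\begin{equation}
P(\Hf,L)=\sum_T(-1)^T[\overline T\cap L]=\sum_T(-1)^T[T\cap L]=e_L(\sigma).
\label{eq_pizza_quantity}
\end{equation}

\begin{lemma}
Suppose that $L\in\Cf(V)$ contains an $n$-dimensional polytope $\Pi$. There is a unique
additive map $f\longmapsto[f]$ from polyhedral functions of bounded support to $K(V)$
such that $[\one_Q]=[Q]$ for all polytopes $Q\in\Cf(V)$. It is invariant under affine
isometries, and $e_L(f)=[f]$ whenever $f$ vanishes outside $\Pi$.
\label{lemma_bounded}
\end{lemma}

\begin{proof}
A polytope $Q\subseteq\Pi$ equals $Q\cap L$, so it lies in $\Cf(V)$. By translation,
so does every polytope of small enough diameter. Cutting along a fine grid shows
that the indicator functions of these polytopes generate all polyhedral functions of
bounded support. Now Lemma~\ref{lemma_extension}, applied to the polytopes
in~$\Cf(V)$, gives the map. Its invariance holds on generators. Finally, if $f$
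vanishes outside~$\Pi$, then $f=f\one_\Pi$ is a combination of functions $\one_Q$ with
$Q\subseteq\Pi$, and both maps send such a function to~$[Q]$.
\end{proof}

In this situation we write $[S]=[\one_S]$ for a half-open polytope $S$.

\section{A short proof of the abstract pizza theorem}
\label{section_proof}

For a nonzero vector $v$, write $(0,v]=\{tv:0<t\leq1\}$. Here is the full statement.

\begin{theorem}[The Abstract Pizza Theorem]
Let $\Hf$ be a Coxeter arrangement in $V$ with $-\id\in W$. Let $a\in V$, and let
$K\in\Cf(V)$ be a $W$-stable set containing $\conv(Wa)$.
\begin{itemize}
\item[(i)] If the type of $\Hf$ is not $A_1^n$, then $P(\Hf,K+a)=0$.
\item[(ii)] If the type of $\Hf$ is $A_1^n$, then $P(\Hf,K+a)=0$ when $a$ lies on a
mirror, and otherwise
\[
P(\Hf,K+a)=\sigma(a)\left[\prod_{i=1}^n(0,2(a,\alpha_i)\alpha_i]\right].
\]
\end{itemize}
\label{thm_pizza}
\end{theorem}

\begin{remark}
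The sign $\sigma(a)$ in (ii) is $1$ for $a$ in the base chamber. It is not displayed
in~\cite[Theorem~3.5]{EMR-pizza}, where the proof normalizes the numbers
$(a,\alpha_i)$ to be nonnegative, but it is needed in general. For example, if $n=1$,
$K=[-1,1]$ and $a=-1/2$, then the alternating sum of lengths is $-1$.
\end{remark}

The proof comes after two lemmas about the polyhedral function
\[
g(x)=\sum_{w\in W}\det(w)\one_D(x+wa);
\]
see Figure~\ref{figure_g} for an example. Call $\rho\in V$ \emph{admissible} if
$(\rho,\alpha_i)\neq0$ for all $i$. For such a vector, define the \emph{flipped cone}
\[
D_\rho=\{x\in V: x_i\geq0\text{ if }(\rho,\alpha_i)>0,\text{ and }
x_i<0\text{ if }(\rho,\alpha_i)<0\}
\]
and the sign $\epsilon_\rho=\prod_i\sgn(\rho,\alpha_i)$. Observe that
\begin{equation}
(\rho,x)=\sum_{i=1}^n|x_i|\,|(\rho,\alpha_i)|\qquad\text{for all }x\in D_\rho.
\label{eq_positive}
\end{equation}

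\begin{figure}
\centering
\begin{tikzpicture}[scale=1.05]
\filldraw[fill=gray!40] (-2,-1)--(-1,-2)--(-1,0)--(-2,1)--cycle;
\filldraw[fill=gray!12] (-1,0)--(1,-2)--(1,0)--(-1,2)--cycle;
\filldraw[fill=gray!40] (1,0)--(2,-1)--(2,1)--(1,2)--cycle;
\draw[dashed] (2,1)--(1,2)--(-1,2)--(-2,1)--(-2,-1)--(-1,-2)--(1,-2)--(2,-1)--cycle;
\foreach \x/\y in {2/1,1/2,-1/2,-2/1,-2/-1,-1/-2,1/-2,2/-1}
  {\filldraw (\x,\y) circle (1.3pt);}
\node[right] at (2,1) {$a$};
\node at (-1.5,-0.5) {$+1$};
\node at (0,0) {$-1$};
\node at (1.5,0.5) {$+1$};
\end{tikzpicture}
\caption{The function $g$ in type $B_2$. In Cartesian coordinates, $a=(2,1)$ and $D$ is
spanned by $(1,-1)$ and $(0,1)$. The dots form the orbit $Wa$, and $g$ is zero outside
the three parallelograms.}
\label{figure_g}
\end{figure}

\begin{lemma}
For every admissible $\rho$ and every $x\in V$ we have
\[
g(x)=\epsilon_\rho\sum_{w\in W}\det(w)\one_{D_\rho}(x+wa).
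\]
\label{lemma_flip}
\end{lemma}

\begin{proof}
Expanding the product
\[
\epsilon_\rho\one_{D_\rho}(x)
=\prod_{i=1}^n\Bigl(\chi(x_i\geq0)-\chi\bigl((\rho,\alpha_i)<0\bigr)\Bigr)
\]
gives $\one_D(x)$ plus terms that are each independent of some coordinate of $x$.
If a function $h$ is independent of the $i$th coordinate, then
$h(x+s_iwa)=h(x+wa)$. So the terms $w$ and $s_iw$ cancel in
$\sum_w\det(w)h(x+wa)$.
\end{proof}

\begin{lemma}
The function $g$ has the following two properties.
\begin{itemize}
\item[(i)] It vanishes outside $\conv(-Wa)$.
\item[(ii)] If the type of $\Hf$ is not $A_1^n$, then $g$ is a finite sum of functions
$\one_S-\one_{S'}$, where $S$ is a half-open simplex and $S'$ is a translate of $S$.
\end{itemize}
\label{lemma_g}
\end{lemma}

\begin{proof}
Let $x\notin\conv(-Wa)$. Separating $x$ from this polytope gives a vector $\rho$ with
$(\rho,x+wa)<0$ for all $w\in W$. The condition is open, so we may take $\rho$
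admissible. By~\eqref{eq_positive}, none of the points $x+wa$ lies in $D_\rho$.
Lemma~\ref{lemma_flip} now gives $g(x)=0$, proving~(i).

For (ii), pick two distinct simple roots $\alpha_i$ and $\alpha_j$ that are not
orthogonal. The root $\beta=s_i\alpha_j$ has two nonzero coordinates, so the mirror
$\beta^\perp$ differs from each $\alpha_k^\perp$. It therefore contains an admissible
vector~$\rho$. Choose $R$ so large that the half-space $E=\{x:(\rho,x)\leq R\}$
contains $-Wa$ in its interior. By~(i) and Lemma~\ref{lemma_flip},
\[
g=g\one_E=\epsilon_\rho\sum_{w\in W}\det(w)\one_{S_w},
\qquad\text{where }S_w=(D_\rho-wa)\cap E .
\]
Each $S_w$ is a half-open simplex by~\eqref{eq_positive}. Let $s\in W$ be the
reflection in $\beta^\perp$. The vector $v=wa-swa$ is a multiple of $\beta$, so it is
orthogonal to $\rho$ and $E+v=E$. Hence $S_{sw}=S_w+v$. Since $\det(sw)=-\det(w)$,
pairing $w$ with $sw$ proves~(ii).
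\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_pizza}]
By Theorem~\ref{thm_duality} below, $\sigma=c\psi$ with $c=\pm1$. As $K$ is
$W$-stable, the isometry $x\longmapsto w(x-a)$ carries $w^{-1}D\cap(K+a)$ onto
$(D-wa)\cap K$. Thus~\eqref{eq_pizza_quantity} gives
\[
P(\Hf,K+a)=c\sum_{w\in W}\det(w)[w^{-1}D\cap(K+a)]
=c\sum_{w\in W}\det(w)[(D-wa)\cap K]=c\,e_K(g).
\]
If $a$ lies on the mirror of a reflection $s$, then the terms $w$ and $ws$ of $g$
cancel. So $g=0$ and both statements hold.

Suppose that $a$ lies on no mirror. The polytope $\Pi=\conv(Wa)\subseteq K$ is then
$n$-dimensional, as it contains $a$ and the points
$s_ia=a-2(a,\alpha_i)\alpha_i$. Since $-Wa=Wa$, the function $g$ vanishes outside $\Pi$
by Lemma~\ref{lemma_g}(i). Lemma~\ref{lemma_bounded} yields
\[P(\Hf,K+a)=c\,[g].\]
If the type is not $A_1^n$, then $[g]=0$ by Lemma~\ref{lemma_g}(ii) and translation
invariance. This proves~(i).

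In type $A_1^n$ we have $D=\overline{T_0}$, so $c=1$. Moreover $a_i=(a,\alpha_i)$, and $W$
is the group of sign changes of the coordinates. Therefore
\[
g(x)=\prod_{i=1}^n\bigl(\chi(x_i+a_i\geq0)-\chi(x_i-a_i\geq0)\bigr)
=\sigma(a)\prod_{i=1}^n\chi\bigl(-|a_i|\leq x_i<|a_i|\bigr).
\]
The isometry given by $x_i\longmapsto a_i-\sgn(a_i)x_i$ carries this half-open box onto
the one in~(ii).
\end{proof}

\begin{remark}
We moved pieces only by translations and elements of $W$. So
Theorem~\ref{thm_pizza} remains true if Definition~\ref{def_group} allows only the
isometries generated by these. For compact convex $K$, part~(i) thus applies to the
intrinsic volumes, and also to every mixed volume in which the slice is repeated
$i\geq1$ times and the other $n-i$ arguments are fixed $W$-stable convex bodies.
\end{remark}

\section{The dual cone identity}
\label{section_duality}

It remains to establish~\eqref{eq_intro}. This section does not depend on
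Section~\ref{section_proof}.

\begin{theorem}
If $-\id\in W$, then $\psi=\sigma$ or $\psi=-\sigma$.
\label{thm_duality}
\end{theorem}

We deduce this from the following lemma. The lemma does not assume that
$-\id\in W$, so that it can be applied inductively to the groups $W_J$.

\begin{lemma}
Let $y\in V$.
\begin{itemize}
\item[(i)] If no element of $W\setminus\{-\id\}$ sends $y$ to $-y$, then $\psi$ is
constant in a neighborhood of $y$.
\item[(ii)] If no element of $W$ sends $y$ to $-y$, then $\psi(y)=0$.
\end{itemize}
\label{lemma_local}
\end{lemma}

\begin{proof}
In dimension $0$, where the group is trivial, statement~(ii) is vacuous. We assume~(ii) in all
dimensions less than $n$ and prove both statements in dimension $n$.

We start with (i). If $z$ is close enough to $y$, then for every $i$ we have
\[\chi(z_i\geq0)=\chi(y_i\geq0)-\chi(y_i=0)\chi(z_i<0).\]
Multiplying these $n$ equations gives
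\[
\one_D(z)=\sum_{J\subseteq\{1,\ldots,n\}}\one_{D\cap V_J}(y)\,\eta_J(z),
\qquad\text{where }\eta_J(z)=\prod_{i\notin J}\bigl(-\chi(z_i<0)\bigr).
\]
The function $\eta_J$ is $W_J$-invariant, because $W_J$ changes only the coordinates
indexed by $J$. Take $z$ so close to $y$ that this formula holds for all the pairs
$(wy,wz)$. Multiply by $\det(w)$, sum over $w\in W$, and group the terms by cosets
$W_Ju$. The set $J=\{1,\ldots,n\}$ contributes $\psi(y)$, so
\begin{equation}
\psi(z)=\psi(y)+\sum_{J\subsetneq\{1,\ldots,n\}}\ \sum_{u}
\det(u)\,\psi_J(uy)\,\eta_J(uz),
\label{eq_local}
\end{equation}
where $u$ runs over representatives of these cosets and
$\psi_J(x)=\sum_{v\in W_J}\det(v)\one_{D\cap V_J}(vx)$.
The function $\psi_J$ vanishes outside $V_J$, and on $V_J$ it is the function $\psi$ of
the group $W_J$.

Suppose that some factor $\psi_J(uy)$ in~\eqref{eq_local} is nonzero. By induction there is
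$v\in W_J$ with $vuy=-uy$. Then $u^{-1}vu$ sends $y$ to $-y$. It is not $-\id$, since
$v$ fixes the nonzero space $V_J^\perp$. This contradicts the hypothesis on $y$.
Hence $\psi(z)=\psi(y)$, proving~(i).

For (ii), we move $y$ to a mirror, where $\psi$ vanishes. Both the hypothesis and
the conclusion depend only on the orbit of $y$, and there is nothing to prove if $y$
is on a mirror. So let $y\in T_0$. Let $w_0\in W$ be the element with $w_0T_0=-T_0$.
Then $w_0^2=\id$ by simple transitivity, so $\iota=-w_0$ is a linear involution
preserving $T_0$. For $x\in\overline{T_0}$, the unique point of $\overline{T_0}$ in the
orbit of $-x$ is $\iota x$. Consequently
\begin{equation}
-x\in Wx\iff\iota x=x\qquad\text{for }x\in\overline{T_0}.
\label{eq_iota}
\end{equation}
In particular $\iota y\neq y$. The path $y(t)=y-t(y+\iota y)$ runs from $y(0)=y\in T_0$
to $y(1)=-\iota y\in-T_0$. Let $t_0$ be the first time at which it meets a mirror. For
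$0\leq t\leq t_0$ we have $y(t)\in\overline{T_0}$ and
\[y(t)-\iota y(t)=y-\iota y\neq0 .\]
By~\eqref{eq_iota}, statement (i) applies at each of these points. So $\psi$ is constant
along this segment, and $\psi(y)=\psi(y(t_0))=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_duality}]
Suppose that $y$ lies in a chamber and that $wy=-y$ with $w\in W$. Then $-w$ is an
element of $W$ preserving that chamber, so $w=-\id$. By Lemma~\ref{lemma_local}(i),
the function $\psi$ has a constant integer value $c$ on the connected set $T_0$. Since
$\psi(wx)=\det(w)\psi(x)$ and $\psi$ vanishes on the mirrors, we get $\psi=c\sigma$ on all
of $V$.

To see that $c=\pm1$, we dualize this relation by the standard argument;
compare~\cite[Section~IV.1]{Bar}. Fix $y\in T_0$. For a polyhedron $Q$, let $\nu(Q)$ be $1$
if $Q$ meets the open half-space $\{x:(x,y)<0\}$ and $0$ otherwise. A convex set
meets both closed sides of a hyperplane if and only if it meets the hyperplane. So $\nu$
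satisfies~\eqref{eq_cut}, and by Lemma~\ref{lemma_extension} it extends additively
to polyhedral functions. As $D$ and $\overline{T_0}$ are dual to each other,
\[
\nu(w^{-1}D)=1-\one_{\overline{T_0}}(wy)
\qquad\text{and}\qquad
\nu(w^{-1}\overline{T_0})=1-\one_D(wy).
\]
Using $\sum_w\det(w)=0$, we obtain $\nu(\psi)=-\sigma(y)=-1$ and
$\nu(\sigma)=-\psi(y)=-c$. Applying $\nu$ to $\psi=c\sigma$ now gives $c^2=1$.
\end{proof}

\begin{thebibliography}{EMR22}

\bibitem[Bar02]{Bar}
A.~Barvinok, \emph{A Course in Convexity}, Graduate Studies in Mathematics 54,
Amer. Math. Soc., 2002.

\bibitem[Bra22]{Brailov}
Yu.~A.~Brailov, Reflection groups and the pizza theorem,
\emph{St. Petersburg Math. J.} \textbf{33} (2022), 891--896.

\bibitem[CW94]{CW}
L.~Carter and S.~Wagon, Proof without words: Fair allocation of a pizza,
\emph{Math. Mag.} \textbf{67} (1994), 267.

\bibitem[EMR19]{EMR-constants}
R.~Ehrenborg, S.~Morel and M.~Readdy, A generalization of combinatorial identities
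for stable discrete series constants, arXiv:1912.00506.

\bibitem[EMR21]{EMR-pizza}
R.~Ehrenborg, S.~Morel and M.~Readdy, Pizza and $2$-structures, arXiv:2105.07288.

\bibitem[EMR22]{EMR-sharing}
R.~Ehrenborg, S.~Morel and M.~Readdy, Sharing pizza in $n$ dimensions,
\emph{Trans. Amer. Math. Soc.} \textbf{375} (2022), 5829--5857.

\bibitem[Fre12]{Fred}
G.~N.~Frederickson, The proof is in the pizza,
\emph{Math. Mag.} \textbf{85} (2012), 26--33.

\bibitem[Gol68]{Gol}
M.~Goldberg, Solution to Problem 660, \emph{Math. Mag.} \textbf{41} (1968), 46.

\bibitem[GKM97]{GKM}
M.~Goresky, R.~Kottwitz and R.~MacPherson, Discrete series characters and the
Lefschetz formula for Hecke operators, \emph{Duke Math. J.} \textbf{89} (1997),
477--554.

\bibitem[Gro78]{Groemer}
H.~Groemer, On the extension of additive functionals on classes of convex sets,
\emph{Pacific J. Math.} \textbf{75} (1978), 397--410.

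\bibitem[GLS88]{GLS}
V.~Guillemin, E.~Lerman and S.~Sternberg, On the Kostant multiplicity formula,
\emph{J. Geom. Phys.} \textbf{5} (1988), 721--750.

\bibitem[Hum90]{Hum}
J.~E.~Humphreys, \emph{Reflection Groups and Coxeter Groups}, Cambridge Studies in
Advanced Mathematics 29, Cambridge University Press, 1990.

\bibitem[Law91]{Law}
J.~Lawrence, Polytope volume computation,
\emph{Math. Comp.} \textbf{57} (1991), 259--271.

\bibitem[Var87]{Var}
A.~N.~Varchenko, Combinatorics and topology of the disposition of affine hyperplanes
in real space, \emph{Funct. Anal. Appl.} \textbf{21} (1987), 9--19.

\bibitem[Vol57]{Volland}
W.~Volland, Ein Fortsetzungssatz f\"ur additive Eipolyederfunktionale im euklidischen
Raum, \emph{Arch. Math.} \textbf{8} (1957), 144--149.

\end{thebibliography}

\end{document}
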